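\documentclass[aps,showpacs,tightenlines]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lp}{{\cal L}_\phi}

\begin{document}

\title{Stable accelerating cosmology from spinor and scalar fields non-minimally coupled with $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flat FRW universe with a self-interacting spinor field and a scalar field whose Lagrangian is multiplied by $f(R)$. Earlier work concluded that the spinor field forbids accelerated expansion in this model. We reduce the reconstruction of the scalar potential to one linear equation, valid for any scale factor, and find its general solution for $f=r_0R^p$ and $a\propto t^n$. Every $n>1$ occurs, with any polynomial spinor potential. The sound speed and the perturbation exponents are obtained in closed form. Up to marginal cases, we list all accelerating power-law solutions that are ghost-free and stable. They form four families, of which exactly one is subluminal; it has $p<0$ and $1<n<(1-p)(1-2p)/(2-p)$. All four are nonlinearly stable at late times under small analytic perturbations without symmetry. Outside the marginal cases, a power-law Big Rip always has a ghost or an instability.
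\end{abstract}
\keywords{Dark energy, spinor fields, scalar fields, non-minimal coupling, stability}

\maketitle

\section{Introduction}

The origin of dark energy and dark matter is still unknown. Supernova data show that the expansion of the universe is accelerating \cite{SN}, and a large pressureless component is also required. One may try to explain this by new fields, by a modification of gravity, or by both.

Spinor fields are natural candidates for the first approach. A homogeneous massive spinor behaves as dust, and suitable self-interactions can drive inflation or late acceleration \cite{AG,spin}.

In the second approach, Nojiri and Odintsov \cite{NO} multiplied a scalar Lagrangian by a power $R^p$ of the curvature and found accelerating power-law solutions. For a free scalar, their stability was examined in \cite{ENO}. Reconstruction in the wider $f(R,\phi,X)$ class was considered in \cite{Bah}, and recent studies of the background dynamics of $f(R,{\cal L}_m)$ models include \cite{recent}. Tamanini and Koivisto \cite{TK,KT} tested the coupling with a massless scalar. They concluded that $p<0$ is superluminal, $0<p<1$ is unstable and $p\ge1$ has a ghost. There are also strong objections to coupling the Standard Model in this way \cite{LMS}. Here only one dark scalar is so coupled.

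Rybalov, Makarenko and Osetrin \cite{RMO} joined the two approaches. They assumed that both the scale factor and the scalar field are powers of time, $a\propto t^n$ and $\phi\propto t^k$. With a spinor field they found solutions only for $n=1/9$, $1/6$, $1/3$ and $2/3$, and concluded that the spinor prevents acceleration. Stability was not considered. Their later paper \cite{OMR} treats a different, derivative coupling.

In the present paper we show that this obstruction does not exist, and we determine which accelerating solutions are stable. Section II gives the field equations. In Section III we find all power-law solutions, with no assumption on $\phi(t)$ or $V(\phi)$. In Section IV we obtain a sharp stability criterion and prove nonlinear stability. Once the scalar has a potential, each of the ranges $p<0$, $0<p<1$ and $p>1$ contains ghost-free stable solutions, and for $p<0$ they are subluminal.

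\section{The field equations}

We use the signature $(-+++)$ and units with reduced Planck mass equal to one. The action of \cite{RMO} is
\be
S=\int d^4x\sqrt{-g}\left(\frac R2+f(R)\Lp+{\cal L}_D\right),\qquad
\Lp=X-V(\phi),\qquad X=-\frac12(\partial\phi)^2,
\ee
\be
{\cal L}_D=\frac i2\left(\bar\psi\Gamma^\mu D_\mu\psi-D_\mu\bar\psi\,\Gamma^\mu\psi\right)-U(I),\qquad
I=\bar\psi\psi,\qquad U=\sum_{j\ge1}\alpha_jI^j .
\ee
The spinor is a classical field, $\{\Gamma^\mu,\Gamma^\nu\}=-2g^{\mu\nu}$, and $U$ is any polynomial with $\alpha_1=m_f$. In \cite{RMO} the powers are $j=1,2,4,6$.

It is convenient to introduce the effective squared Planck mass
\be
F=1+2f'(R)\Lp .\label{F}
\ee
Variation of the action gives
\be
FR_{\mu\nu}-\Big(\frac R2+f\Lp\Big)g_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F
=f\,\partial_\mu\phi\,\partial_\nu\phi+T_{\mu\nu},\label{ein}
\ee
\be
\nabla_\mu(f\nabla^\mu\phi)=fV',\qquad i\Gamma^\mu D_\mu\psi=U'\psi,\label{mat}
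\ee
where on shell
\be
T_{\mu\nu}=-\frac i2\left(\bar\psi\Gamma_{(\mu}D_{\nu)}\psi-D_{(\mu}\bar\psi\,\Gamma_{\nu)}\psi\right)+(IU'-U)g_{\mu\nu}.
\ee

For the metric $ds^2=-dt^2+a^2d{\bf x}^2$ we have $R=6(\dot H+2H^2)$. The Dirac equation gives $I=c/a^3$, and the spinor is a perfect fluid with $\rho=U$ and $P=IU'-U$ \cite{AG}. Equation (\ref{ein}) becomes
\be
3FH^2+3H\dot F=\frac12(F-1)R+f(X+V)+\rho,\label{fr}
\ee
\be
f\dot\phi^2=H\dot F-\ddot F-2F\dot H-\rho-P .\label{ray}
\ee
Differentiating (\ref{fr}) and using (\ref{F}), (\ref{ray}) and $\dot\rho=-3H(\rho+P)$, we get
$\dot\phi\,[f\ddot\phi+(3Hf+\dot f)\dot\phi+fV']=0$. So the scalar equation follows from the others whenever $\dot\phi\ne0$.

We shall also need the scalar-tensor form of the theory \cite{NO,TK}. If $f''\Lp\ne0$, define $\chi(F,\Lp)$ by $F=1+2f'(\chi)\Lp$. The Lagrangian is then equivalent to
\be
\frac12FR+K(F,\Lp)+{\cal L}_D,\qquad K=f(\chi)\Lp-\frac12(F-1)\chi .
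\ee
The equation for $F$ is $R=\chi$. The first two derivatives of $K$ with respect to $\Lp$ are $f$ and $-f'^2/(f''\Lp)$.

In the Einstein frame $\tilde g=Fg$, the scalar Lagrangian is $-\frac34(\tilde\partial\ln F)^2+F^{-2}K(F,F\tilde X-V)$. The rescaled spinor $F^{-3/4}\psi$ has no derivative coupling to the scalars. For the pair $(\ln F,\phi)$, the matrices of the time-derivative and gradient terms are ${\rm diag}(3/2,\,f/(Fc_s^2))$ and ${\rm diag}(3/2,\,f/F)$, where (compare \cite{KT})
\be
\frac1{c_s^2}=1-\frac{f'^2\dot\phi^2}{ff''\Lp}.\label{cs}
\ee
Thus $\phi$ propagates with speed $c_s$ and all other fields with the speed of light. There are no ghosts or gradient instabilities exactly when
\be
F>0,\qquad f>0,\qquad c_s^2>0 .\label{gf}
\ee
We call a solution ghost-free if (\ref{gf}) holds at late times. The sign of $c_s-1$ depends on the sign of $\Lp$, which a potential can reverse.

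\section{Reconstruction of solutions}

Let $a(t)$ be any scale factor along which $f$ and $f'$ do not vanish. By (\ref{F}),
$f(X+V)=f\dot\phi^2-(F-1)f/(2f')$. Inserting this and (\ref{ray}) in (\ref{fr}) removes the scalar field:
\be
\ddot F+2H\dot F+\left(\frac f{2f'}-\dot H-3H^2\right)(F-1)=-2\dot H-3H^2-P .\label{lin}
\ee
This equation is linear, and its coefficients are known functions of time.

Conversely, take any solution of (\ref{lin}) for which the right side of (\ref{ray}) has the sign of $f$. Then (\ref{ray}) gives a monotonic $\phi(t)$ by a quadrature. With
\be
V=\frac{\dot\phi^2}2-\frac{F-1}{2f'}\label{V}
\ee
all field equations hold. We therefore obtain every FRW solution with $\dot\phi\neq0$, for arbitrary $f$ and $U$. Prescribing $a(t)$ and leaving the field free is the method of Ellis and Madsen \cite{EM}, and a linear equation of this kind is familiar in scalar-tensor gravity \cite{BEPS}.

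From now on $f=r_0R^p$ and $a=a_0t^n$, with $n>1$ unless stated otherwise. We omit $p=0$, which is minimal coupling, and $p=1$, which has a ghost \cite{TK}. Then $R=R_0/t^2$ with $R_0=6n(2n-1)$, and $\rho=\sum\rho_jt^{-3nj}$ with $\rho_j=\alpha_j(c/a_0^3)^j$. Equation (\ref{lin}) is of Euler type, with indicial polynomial
\be
\Phi(\sigma)=\frac{3n(2n-1)}p-(n-\sigma)(3n+\sigma-1).
\ee
Its roots $s_\pm$ have sum $1-2n$, and
\be
\Phi(0)=-\frac{n(3n-1)(p-p_1)}p,\qquad p_1=\frac{3(2n-1)}{3n-1}>1 .
\ee
For $p\ne p_1$ the general solution is
\be
F=F_0+C_+t^{s_+}+C_-t^{s_-}-\sum_j\frac{(j-1)\rho_j}{\Phi(2-3nj)}\,t^{2-3nj},\qquad
F_0=\frac{p_1(p-1)}{p-p_1},\label{sol}
\ee
\be
t^2f\dot\phi^2=w\!\left(t\frac d{dt}\right)F-\sum_jj\rho_jt^{2-3nj},\qquad
w(\sigma)=2n+(n+1)\sigma-\sigma^2 .\label{kin}
\ee
Real combinations are understood for complex roots, and the usual logarithms appear when exponents coincide. The constants $C_\pm$ label different scalar potentials. We note the identities
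\be
w(2-2p)=2(2-p)n-2(1-p)(1-2p),\qquad
\Phi(2-2p)=\Big(\frac{3n}{2p}-1\Big)w(2-2p).\label{id}
\ee

The spinor terms in (\ref{sol}) and (\ref{kin}) decay, so only three late-time behaviours are possible:

1) $F\to F_0$. This happens if $0<p<p_1$, since both roots then have negative real part. It also happens for other $p\neq p_1$ if $C_+=0$.

2) $F\simeq C_+t^{s_+}$ with $s_+>0$. This happens if $p<0$ or $p>p_1$, and $C_+\ne0$.

3) $F\simeq-\frac{n(3n-2)}{2n-1}\ln t$, if $p=p_1$. This violates (\ref{gf}).

The first two cases can be treated together. Put $s=0$ in case 1) and $s=s_+$ in case 2). Let $w=w(s)$, assumed nonzero, and define
\be
B=3n+s-1,\qquad G=s^2+(2n-1)s+n(3n-2),\qquad \nu=\lim\frac F{F-1}.
\ee
From the value of $F_0$, or from $\Phi(s)=0$, we have
\be
\frac{p}{p-1}\,G\nu=3n(2n-1).\label{Gnu}
\ee
Since $f\Lp=(F-1)R/(2p)$ and $K=(1-p)f\Lp$, it follows that
\be
\frac{t^2f\dot\phi^2}F\to w,\qquad \frac{t^2K}F\to-G,\qquad
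\frac X{\Lp}\to\beta=\frac{(p-1)w}{2G},\qquad c_s^2\to\frac G{G-pw}.\label{lim}
\ee
Below, $c_s^2$ denotes this limit. Both $X$ and $\Lp$ are proportional to $t^{2k-2}$, with $k=p+s/2$, up to relative corrections $O(t^{-\delta})$ for some $\delta>0$. After a shift of $\phi$, the leading part of $V$ is a multiple of $\phi^{2-2/k}$, or an exponential if $k=0$.

Because $G>0$, the conditions (\ref{gf}) become $F>0$, $w>0$ and $pw<G$. The reality of $\phi$ then requires $r_0>0$. We leave aside the marginal cases $w=0$ and $pw=G$.

\subsection{Model 1}

We first keep the ansatz $\phi=f_0t^k$ of \cite{RMO}, with some $\rho_j\ne0$. The scalar equation gives $V=V_1t^{2k-2}+V_0$, with a logarithm in place of the power if $k=1$. Hence $F-1$ is a combination of $t^{2k-2p}$ and $t^{2-2p}$, or of $t^{2-2p}\ln t$ and $t^{2-2p}$.

On the other hand, $F-1$ must contain the nonzero constant $F_0-1$, or a pure logarithm if $p=p_1$. Since $p\ne1$, this forces $k=p$, $p\neq p_1$ and $F=F_0+Ct^{2-2p}$. The left side of (\ref{kin}) is now constant, so
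\be
w(2-2p)\,Ct^{2-2p}=\sum_jj\rho_jt^{2-3nj}.
\ee
Exactly one $\rho_j$ can be nonzero, and $p=3nj/2$.

For this $p$ we have $w(2-2p)<0$. This is clear from (\ref{id}) if $p\ge2$. If $3/2<p<2$, then $j=1$ and $w(2-2p)=-\frac23(8p^2-13p+3)<0$. Equation (\ref{lin}) requires $\Phi(2-2p)C=-(j-1)\rho_j$, which holds automatically by (\ref{id}). All accelerating solutions of this form are therefore
\be
k=p=\frac{3nj}2,\qquad r_0f_0^2=\frac{2nF_0}{p^2R_0^p},\qquad
V=\frac{p^2f_0^2(1+p-3n)}{2(p-1)}\Big(\frac\phi{f_0}\Big)^{2-2/p}-\frac{j\rho_jR_0^{1-p}}{2pr_0\,w(2-2p)} .\label{m1}
\ee
Here $n>1$ is arbitrary, and $F_0>0$ because $p\ge3n/2>p_1$. For example, a free massive spinor gives $a\propto t^2$ with $f=r_0R^3$, $\phi\propto t^3$ and $F=3-\rho_1/(24t^4)$.

So acceleration is possible even within the original ansatz. The spinor is balanced by the constant in $V$, which acts as an $R^p$ term in the action. However, $s=0$ and $pw=2np>G$, so all these solutions have a ghost. To obtain ghost-free solutions we must drop the assumption that $\phi$ is an exact power.

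\subsection{Model 2}

Let $F\to F_0$. Then $w=2n$, $G=n(3n-2)$ and
\be
\beta=\frac{p-1}{3n-2},\qquad \nu=\frac{3(2n-1)(p-1)}{p(3n-2)},\qquad c_s^2=\frac{3n-2}{3n-2-2p}.\label{m2}
\ee
For $\psi=0$ and $C_\pm=0$ we recover the spinor-free solution of \cite{NO,RMO}, with the same $r_0$ and $V$. Formulas (\ref{sol}) and (\ref{kin}) extend it to every spinor potential and amplitude. It is ghost-free exactly when
\be
p<\frac{3n-2}2\qquad\mbox{and}\qquad p\notin[1,p_1].\label{gf2}
\ee
It is subluminal only for $p<0$.

\subsection{Model 3}

Let $F\simeq C_+t^s$ with $s>0$ and $C_+>0$. Then $\nu=1$ and
\be
p=\frac{3n(2n-1)}{(n-s)B}.\label{ps}
\ee
If $p>p_1$, then $0<s<n$ and $w>0$. The solution is ghost-free when $pw<G$, and in that case $c_s>1$.

If $p<0$, then $s>n$. The only condition is $w>0$, and it implies $0<c_s^2<1$. To solve it, let $\sigma_1>0>\sigma_2$ be the zeros of $w(\sigma)$. We have
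\be
\Phi(\sigma)+w(\sigma)=3n\Big(\sigma+1-n+\frac{2n-1}p\Big),\qquad
\sigma_1+\sigma_2=n+1,\qquad (2-\sigma_1)(2-\sigma_2)=2-4n .
\ee
These give $\Phi(\sigma_1)=3n(2-\sigma_2)(2-2p-\sigma_1)/(-2p)$. Hence the inequalities $w(s)>0$, $s<\sigma_1$, $\Phi(\sigma_1)>0$, $\sigma_1<2-2p$ and $w(2-2p)<0$ are all equivalent. By (\ref{id}) they amount to
\be
1<n<\frac{(1-p)(1-2p)}{2-p}.\label{win}
\ee
The upper limit is the known exponent of vacuum $R^p$ gravity \cite{Rp}. The interval is nonempty for $p<(1-\sqrt3)/2$, and it contains any given $n>1$ once $-p$ is large enough. For any spinor data and any $t_0>0$, a sufficiently large $C_+$ makes the solution ghost-free and subluminal on the whole interval $t\ge t_0$.

As an example take $n=3/2$ and $p=-3/2$, so that $s=5/2$. With a free massive spinor and $C_-=0$, the exact solution is
\be
F=\frac43+C_+t^{5/2},\qquad
t^2f\dot\phi^2=4+3C_+t^{5/2}-\rho_1t^{-5/2},\qquad
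t^2fV=4+\frac{15}2C_+t^{5/2}-\frac{\rho_1}2t^{-5/2}.\label{ex}
\ee
At late times $V\propto\phi^{10}$ and $c_s^2=10/13$.

\section{Stability of solutions}

We now fix the potential and perturb a ghost-free solution. Define a field $\theta$ by $\phi=\bar\phi(\theta)$, where a bar denotes the background function. Then
\be
\Lp=\bar{\cal L}_\phi(\theta)-\bar X(\theta)\left[(\partial\theta)^2+1\right].
\ee
By (\ref{sol}) and (\ref{kin}), $\bar X$ and $\bar{\cal L}_\phi$ are holomorphic in a sector around the large positive $\theta$ axis. There they equal multiples of $\theta^{2k-2}$ up to relative errors $O(|\theta|^{-\delta})$. This is all that we use. The results therefore also hold when $V$ is replaced by its leading part, with $U$ still arbitrary. We write $\tau=\ln t$, and $F_*=F_0$ in Model 2 or $F_*=C_+t^s$ in Model 3.

\subsection{Homogeneous perturbations}

In the gauge $\theta=t$, set $F=F_*e^\omega$ and $a=a_0t^ne^{\zeta-\omega/2}$, and let the lapse be $e^{y-\omega/2}$. Put $h=n+s/2$ and $q=p/(p-1)$. Note that $K\propto|F-1|^q|\Lp|^{1-q}$. We drop the terms that decay as powers of $t$, which include the spinor. They are integrable in $\tau$ and do not change the growth exponents. With a prime now denoting $d/d\tau$, the reduced action is proportional to
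\be
\int d\tau\,e^{B\tau+3\zeta}\Big\{e^{-y}\Big[\frac34(s+\omega')^2-3(h+\zeta')^2\Big]+e^y\,\Pi(\omega,y)\Big\},
\ee
\be
\Pi=-Ge^{-2\omega}\left[1+\nu(e^\omega-1)\right]^q\left[1+\beta(e^{\omega-2y}-1)\right]^{1-q}.
\ee
Introduce
\be
A=3n(n+s)=G+w=2hB-G,\qquad b=\frac32Bs,\qquad Y=w(1-\beta).
\ee
Using (\ref{Gnu}) and (\ref{lim}), we find at $\omega=y=0$
\begin{gather}
\Pi_y=-w,\qquad \Pi_\omega=b,\qquad \Pi_{yy}=2Y-\frac{w^2}G,\qquad \Pi_{y\omega}=\frac{bw}G-Y,\nonumber\\
\Pi_{\omega\omega}=\frac Y2-\frac{b^2}G-3n(2n-1)(1-\nu),\qquad Z\equiv\Pi_y+\Pi_{yy}=\frac w{c_s^2}>0 .
\end{gather}
The linearized equations for $y$, $\zeta$ and $\omega$ are
\begin{gather}
6h\zeta'-\tfrac32s\omega'+(Z-2A)y+(b+\Pi_{y\omega})\omega=0,\label{e1}\\
(\partial_\tau+B)\left(\zeta'-hy+\tfrac34s\omega\right)=0,\label{e2}\\
\tfrac32\left(\omega''+B\omega'-sy'+3s\zeta'\right)=(2b+\Pi_{y\omega})y+\Pi_{\omega\omega}\omega .\label{e3}
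\end{gather}
A constant $\zeta$ is a rescaling of the coordinates, and (\ref{e2}) gives one decaying mode $t^{-B}$. For the other modes $\zeta'=hy-\frac34s\omega$. Then (\ref{e1}) reads $\Sigma y=\frac32s\omega'+J\omega$, where
\be
\Sigma=Z+\frac32s^2=2Y+6h^2-A-\frac{A^2}G,\qquad
J=\frac92hs-b-\Pi_{y\omega}=Y+\frac{3s}2\Big(3h-\frac{BA}G\Big).
\ee
Substitution in (\ref{e3}) gives
\be
\omega''+B\omega'+\mu^2\omega=0,\qquad
\frac32Z\mu^2=J(J-b)-\Sigma\Big(\frac{27}8s^2+\Pi_{\omega\omega}\Big).\label{osc}
\ee

We set aside the term $3n(2n-1)(1-\nu)\Sigma$ and expand the rest of the right side in $Y$. The $Y^2$ terms cancel. The terms without $Y$ cancel because $G=2hB-A$. The coefficient of $Y$ is
\be
\frac{G(3s-6s^2-b)+2b(b-w)+wA/2}G=\frac{3(s-n)E}G,\qquad
E=(4n-1)s^2+(2n-1)^2s-n^2 .
\ee
Also $(1-\nu)\Sigma=(1-\nu)Z$, since either $s=0$ or $\nu=1$. We arrive at
\be
\mu^2=\frac{2c_s^2(1-\beta)(s-n)E}G+2n(2n-1)(1-\nu).\label{mu}
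\ee
The two remaining modes are $t^{\lambda_\pm}$, with $\lambda^2+B\lambda+\mu^2=0$. Since $B>0$, both decay if $\mu^2>0$, and one grows if $\mu^2<0$. The case $\mu^2=0$ is marginal.

\subsection{The stable solutions}

In Model 2, inserting (\ref{m2}) in (\ref{mu}) gives
\be
\mu^2=\frac{2nQ}{p(3n-2-2p)},\qquad Q=(4n-1)p^2-2(3n^2+n-1)p+3(2n-1)^2 .
\ee
As a function of $p$, $Q$ decreases for $p\le1$ and equals $2(3n-2)(n-1)>0$ at $p=1$. So $Q>0$ for $p\le1$. In particular, the subluminal solutions of Model 2, which have $p<0$, are all unstable.

In Model 3 the last term of (\ref{mu}) vanishes. If $p>p_1$, the inequality $pw<G$ gives $\beta<1/2$. Since $s<n$, stability is then equivalent to $E<0$. If $p<0$, then $\beta<0$, $s>n$ and $E>(2n-1)^2n-n^2>0$. So in this case $\mu^2$ is always positive.

Thus, apart from the marginal cases, a solution with $n>1$ is ghost-free and stable if and only if it belongs to one of the following families, whatever the spinor potential and amplitude:

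1) Model 2, $\;0<p<\min\{1,(3n-2)/2\}$.

2) Model 2, $\;p_1<p<(3n-2)/2$, $\;Q>0$.

3) Model 3, $\;p>p_1$, $\;pw<G$, $\;E<0$.

4) Model 3, $\;p<0$, $\;n<(1-p)(1-2p)/(2-p)$.

The first three families have $c_s>1$, and the fourth has $0<c_s<1$. All are nonempty. For instance, at $n=3$ the second consists of $15/8<p<25/11$ and $3<p<7/2$, and the third contains all small $s>0$.

The fourth family needs no tuning of couplings. Take $V=V_1\phi^{2-2/k}$, $k\ne0$, with any $r_0,V_1>0$. The amplitude $f_0$ in $\phi\simeq f_0t^k$ is fixed by $V/X=1-1/\beta>0$, and $C_+>0$ follows from (\ref{F}). For example, $f=r_0R^{-3/2}$ and $V=V_1\phi^{10}$ give the attractor $a\propto t^{3/2}$, with $B=6$, $\mu^2=5$ and $\lambda_\pm=-1,-5$.

This family has $f''\Lp<0$, contrary to the Dolgov--Kawasaki criterion \cite{DK}. That criterion presupposes an instability much faster than the expansion. Here the relevant squared rate, $F/|f''\Lp|$, is of order $H^2$, and the full expression (\ref{mu}) has to be used.

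We can also settle the phantom case suggested in \cite{RMO}. Let $n<0$, and let $t\to0$ be the time remaining to the Big Rip. The equations are invariant under time reversal, so the same formulas apply, and the spinor terms again decay. As $s_++s_->0$, at most one root has negative real part.

If no negative root is present in $F$, then $F\to F_0$ and $t^2f\dot\phi^2\to2nF_0$ have opposite signs, or $F\to-\infty$ when $p=p_1$. In both cases (\ref{gf}) fails. Otherwise $F\simeq Ct^s$ with $s<0$, and $w=2n+s+s(n-s)>0$ requires $s>n$. Then $G>0$ and $E<0$, so (\ref{Gnu}) and (\ref{ps}) give $p>1$. Now $pw<G$ implies $\beta<1/2$ and $\mu^2<0$. One exponent $\lambda$ is therefore negative, and its mode grows towards the rip.

\subsection{Perturbations without symmetry}

We now show that families 1)--4) are stable in the full nonlinear theory, with an inhomogeneous spinor field. As in ordinary power-law inflation \cite{PL}, spatial gradients are suppressed by $t/a\to0$. We control them by the shrinking-radius method of the abstract Cauchy--Kovalevskaya theorem \cite{CK}.

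Let space be a three-torus with Gaussian metric $ds^2=-dt^2+g_{ij}dx^idx^j$. Let $e_a=e_a^i\partial_i$ be an orthonormal frame, parallel along $\partial_t$. Denote the expansion tensor by $H_{ab}$ and the spatial connection coefficients by $\Omega_{abc}$. With $\omega=\ln(F/F_*)$ and $\Psi=t^{(3n-1)/2}e^{im_ft\gamma^0}\psi$, we collect the real variables
\be
u=\left(tH_{ab}-n\delta_{ab},\ \omega,\ t\dot\omega,\ \theta/t-1,\ \dot\theta-1,\ te_a\omega,\ e_a\theta,\ te_a^i,\ t\Omega_{abc},\ {\rm Re}\,\Psi,\ {\rm Im}\,\Psi\right).
\ee
In terms of Fourier coefficients, let $\|u\|_r=\sum_\ell e^{r|\ell|}|u_\ell|$, where $|\cdot|$ is a Euclidean norm chosen below. On the exact solution $u\to0$.

\emph{Assume (\ref{gf}) and $\mu^2>0$. For each $r_*>0$ there are $\epsilon,\eta,t_1>0$ with the following property. Any data at a time $t_0\ge t_1$ that satisfy the constraints and $\|u\|_{r_*}<\epsilon$ generate a solution for all $t\ge t_0$, and}
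\be
\|u\|_{r_*/2}\le\epsilon\,(t/t_0)^{-\eta}.\label{dec}
\ee

To prove this, we evolve the fields by (\ref{mat}), with $f=f(\chi)$, and by
\begin{gather}
\dot e_a=-H_{ab}e_b,\qquad \dot H_{ab}+H_{cc}H_{ab}=R_{ab}-{}^{(3)}\!R_{ab},\nonumber\\
FR_{ab}=\nabla_a\nabla_bF+f\,e_a\phi\,e_b\phi+T_{ab}+\Big(K+\frac12F\chi-\Box F\Big)\delta_{ab},\\
3\Box F=F\chi+4K-2fX+3IU'-4U .\nonumber
\end{gather}
The last two lines are the spatial part and the trace of (\ref{ein}). We add the evolution equations for $e_a\omega$, $e_a\theta$ and $\Omega_{abc}$ that follow from $\dot e_a=-H_{ab}e_b$. The scalar equation can be solved for $\ddot\theta$, since its coefficient is proportional to $f/c_s^2\ne0$. Every right side is then affine in the first frame derivatives of the unknowns, so
\be
\partial_\tau u=Mu+N(\tau,u)+{\cal A}^a(\tau,u)\,(te_a^i)\,\partial_iu .\label{sys}
\ee

The phase in $\Psi$ removes the mass term from the Dirac equation and leaves only bounded oscillating factors. The spinor self-interaction enters with a factor $O(t^{2-3n})$, and the spinor stress with a factor $O(t^{3-3n-s})$. The only other explicit time dependence comes from the corrections to $\bar X$ and $\bar{\cal L}_\phi$, and from $1/F_*$ in Model 3. Hence $M$ is constant, and $N$ and ${\cal A}^a$ are holomorphic and bounded in a fixed neighbourhood of $u=0$. For some $\delta>0$ we have $|N|\le C(|u|^2+e^{-\delta\tau})$.

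The matrix $M$ is block diagonal. It equals $1-n$ on $te_a^i$, $t\Omega_{abc}$ and $te_a\omega$. It equals $-n$ on $e_a\theta$, $-1/2$ on $\Psi$, and $-B$ on the trace-free part of $tH_{ab}$.

The remaining five variables form the homogeneous isotropic sector. On the surface of the Friedmann constraint, the exponents are $-B$ and $\lambda_\pm$, found above, and $-1$ for a time translation. A violation of this constraint behaves in the Einstein frame as a stiff fluid, by the Bianchi identity. Relative to the background it is proportional to $t^2F(a^2F)^{-3}\propto t^{-2B}$, which gives the fifth exponent.

All eigenvalues of $M$ thus have negative real part. We can choose the norm $|\cdot|$ and $\eta\le\delta$ so that ${\rm Re}\,\langle Mu,u\rangle\le-2\eta|u|^2$.

The norm $\|\cdot\|_r$ is submultiplicative up to a constant, and $te_a^i$ is a component of $u$. For small $\|u\|_r$ and a time-dependent radius $r(\tau)$, equation (\ref{sys}) therefore gives
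\be
\frac d{d\tau}\|u\|_r\le-2\eta\|u\|_r+C\left(\|u\|_r^2+e^{-\delta\tau}\right)+\left(r'+C\|u\|_r\right)\sum_\ell|\ell|e^{r|\ell|}|u_\ell| .\label{est}
\ee
Take $r(\tau_0)=r_*$ and $r'=-C\epsilon e^{-\eta(\tau-\tau_0)}$. Choose $\epsilon$, and then $t_1$, so that
\be
C\epsilon/\eta<r_*/2,\qquad C\epsilon+Ct_1^{-\delta}/\epsilon<\eta .
\ee
Then $r>r_*/2$ at all times. While $\|u\|_r\le\epsilon e^{-\eta(\tau-\tau_0)}$, the last term in (\ref{est}) is not positive. At a first time of equality, (\ref{est}) would give $d\|u\|_r/d\tau<-\eta\|u\|_r$, which is impossible. So the bound persists.

The same estimate holds uniformly for the Fourier truncations of (\ref{sys}). A subsequence converges, at any smaller radius, to a global solution obeying (\ref{dec}). It is unique in the analytic class \cite{CK}.

It remains to recover the equations that we did not impose. The defining relations for $e_a\omega$, $e_a\theta$ and $\Omega_{abc}$ persist, because their errors obey linear homogeneous equations. The equations for $F$, $\phi$ and $\psi$ are the matter equations of the Einstein frame, so the total stress tensor is conserved. The Bianchi identity then gives a linear homogeneous first-order system for the $00$ and $0a$ Einstein equations. These hold initially, and so for all $t$ by analytic uniqueness. The trace then gives $R=\chi$, which completes the proof.

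It follows from (\ref{dec}) that $tH_{ab}\to n\delta_{ab}$ and that $t^{-2n}g_{ij}$ converges. Since $H_{ab}$ is positive definite, the derivative of $t$ with respect to an affine parameter does not increase along causal geodesics. The perturbed spacetimes are therefore future causally geodesically complete.

\section{Conclusions}

The spinor field does not prevent acceleration in this model. The reconstruction problem reduces to the linear equation (\ref{lin}), and (\ref{sol}) and (\ref{kin}) give its general power-law solution. In place of four decelerating exponents, we have exact solutions for every $n>1$ and every polynomial spinor potential. Accelerating solutions exist even when $\phi$ is an exact power of time, although these have a ghost.

The ghost-free stable solutions are the four families of Section IV B. The spinor-free solutions of \cite{NO,RMO} are stable only when they are superluminal. Subluminal stable acceleration requires $p<0$ and a growing Planck mass, and it then occurs throughout the range (\ref{win}). The bounds of \cite{TK,KT} remain valid for a massless scalar, and hence for a universal coupling. They do not extend to a single scalar with a potential.

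We have not decided the marginal cases $w=0$, $pw=G$ and $\mu^2=0$. The nonlinear result concerns analytic data given at late times; for shorter waves we have shown only the absence of ghosts and gradient instabilities. We have also made no comparison with observations. Model 2 has an asymptotically constant Planck mass, while in the subluminal family $\dot F/(HF)\to s/n>1$. That family should therefore be regarded as a possible asymptotic future, and not as a description of the present epoch.

\end{document}
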